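\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rca}{\mathbf{RCA_0}}
\newcommand{\aca}{\mathbf{ACA_0}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Desc}{\operatorname{Desc}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\Left}{\operatorname{Left}}
\newcommand{\kb}{<_{\operatorname{KB}}}
\newcommand{\leT}{\leq_{\operatorname{T}}}
\newcommand{\res}{\!\restriction\!}
\newcommand{\OO}{\mathcal O}
\newcommand{\N}{\mathbb N}

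\title{Collapsing Functions, Hyperjumps and Jump Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Freund, $\Pi^1_1$-comprehension holds precisely if a computable notation system $\vartheta(T)$ is well-founded for every dilator $T$. Freund asked for a computable prae-dilator $T$, with a computable descending sequence in $\vartheta(T)$, such that every witness against $T$ being a dilator computes the hyperjump~$\OO$. We show that there is no such $T$. On the other hand, one can force the Turing jump of every witness to compute $\OO'$, and this is optimal. More generally, we determine all possible degree spectra of witnesses, for $\vartheta$ and for the iterated collapsing functions $\psi_\nu$ of Freund and Rathjen. The negative answer comes from a jump inversion theorem for arbitrary computable prae-dilators. The positive results yield short proofs, without ordinal analysis, that the collapsing principles imply $\Pi^1_1$-comprehension and its transfinite iterations.
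\end{abstract}

\maketitle

\section{Introduction}

This paper is about Girard's dilators~\cite{girard} and the collapsing principles that are built on them. We first fix the terminology, which follows Freund~\cite{freund-computable}.

\begin{definition}
A \emph{prae-dilator} is an endofunctor $T$ on the category of linear orders and embeddings, with a natural assignment of a finite set $\supp(\sigma)\subseteq X$ to each $\sigma\in T_X$, such that $\sigma\in\rng(T_\iota)$ holds for the inclusion $\iota:\supp(\sigma)\hookrightarrow X$. It is a \emph{dilator} if it maps well-orders to well-orders.
\end{definition}

A prae-dilator can be recovered from its restriction to the orders $\{0,\dots,n-1\}$. It is called computable if this restriction is. All our orders have subsets of $\N$ as their fields, and $T_X$ always denotes the recovered order (written $D^T_X$ in~\cite[Section~2]{freund-computable}). For computable $T$, the order $T_X$, the embedding $T_f$ and the supports are then uniformly computable from $X$ and $f$. For a suborder $X\subseteq Y$ we have
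\[
T_X=\{\sigma\in T_Y\mid\supp(\sigma)\subseteq X\}.
\]

\begin{definition}\label{def:collapse}
A function $\vartheta:T_X\to X$ is a \emph{Bachmann-Howard collapse} if
\begin{enumerate}[label=(\roman*)]
\item $\vartheta(\sigma)<\vartheta(\tau)$ holds whenever $\sigma<\tau$ and $x<\vartheta(\tau)$ for all $x\in\supp(\sigma)$,
\item $x<\vartheta(\sigma)$ holds for all $x\in\supp(\sigma)$.
\end{enumerate}
\end{definition}

For each computable prae-dilator $T$, Freund~\cite[Section~4]{freund-computable} constructs a computable linear order $\vartheta(T)$ of terms, with a computable and bijective Bachmann-Howard collapse $\vartheta:T_{\vartheta(T)}\to\vartheta(T)$. The terms in $\supp(\sigma)$ are shorter than $\vartheta(\sigma)$. The construction relativizes, and the principle that $\vartheta(T)$ is well-founded for all dilators~$T$ is equivalent to $\Pi^1_1$-comprehension over $\rca$. This result of~\cite{freund-equivalence,freund-computable} confirmed a conjecture of Rathjen and Montalb\'an (see~\cite{montalban}).

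Freund and Rathjen~\cite{freund-rathjen} have found an iterated version, which is modelled on the functions of Buchholz~\cite{buchholz86}. For a computable well-order $\nu>0$ and a computable prae-dilator $T$, they construct a computable linear order $X=\psi_\nu(T)$ of terms and a partial computable surjection $(\alpha,\tau)\mapsto\psi_\alpha(\tau)$ from $\nu\times T_X$ onto $X$. This map is strictly increasing for the lexicographic order, and the terms in $\supp(\tau)$ are shorter than $\psi_\alpha(\tau)$. The value $\psi_\alpha(\tau)$ is defined precisely if all elements of
\[
G_\alpha(\tau):=\bigcup\{\{\sigma\}\cup G_\alpha(\sigma)\mid\psi_\gamma(\sigma)\in\supp(\tau)\text{ and }\gamma\geq\alpha\}
\]
lie below $\tau$. For infinite $\nu$ they prove that $\Pi^1_1$-recursion along $\nu$ is equivalent to the well-foundedness of $\psi_\nu(T)$ for all dilators $T$.

Let $F$ be $\vartheta$ or one of the $\psi_\nu$. In contrapositive form, each of these principles poses a problem: from a descending sequence in $F(T)$, produce evidence that $T$ is not a dilator. We want to know how hard this is.

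\begin{definition}
A \emph{witness} for a prae-dilator $T$ is a set that codes a well-order $X$ and an infinite descending sequence in $T_X$. The \emph{spectrum} $\Sp(T)$ is the class of all $A\subseteq\N$ that compute a witness for $T$. An \emph{$F$-instance} is a computable prae-dilator $T$ such that $F(T)$ contains a computable descending sequence.
\end{definition}

For predicative notation systems, the corresponding problem was solved by Marcone and Montalb\'an~\cite{marcone-montalban}. If $L$ is a computable linear order and $\omega^L$ has a computable descending sequence, then $0'$ computes a descending sequence in~$L$. For a suitable such $L$, every descending sequence in $L$ computes $0'$. The Veblen function $\varphi(\alpha,\cdot)$ corresponds to $0^{(\omega^\alpha)}$ in the same way. At the end of~\cite{freund-computable}, Freund calls for such an analysis of the Bachmann-Howard principle. Specifically, he asks if there is a $\vartheta$-instance all of whose witnesses compute the hyperjump $\OO$.

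Our first theorem describes the spectra of all computable prae-dilators. For a linear order $L$ and a class $P\subseteq\N^\N$ we put
\begin{align*}
\Desc(L)&:=\{A\subseteq\N\mid A\text{ computes a descending sequence in }L\},\\
\Lim(P)&:=\{A\subseteq\N\mid\text{the Turing jump $A'$ computes an element of }P\}.
\end{align*}
For a single set $B$ we write $\Lim(B)=\{A\mid B\leT A'\}$. Pointclasses are lightface.

\begin{theorem}\label{thm:spectra}
The spectra of computable prae-dilators are exactly the classes
\[
\Desc(L)\cup\Lim(P),
\]
where $L$ is a computable linear order and $P$ is a $\Pi^1_1$-class. For a given prae-dilator~$T$ one can take $L=T_{\omega^2}$.
\end{theorem}

So if $T_{\omega^2}$ is well-founded, then the jump of a set determines whether it computes a witness. To say which spectra belong to $F$-instances, we write $H_\nu$ for the $\nu$-th iterate of the hyperjump, so that $H_1$ has the degree of $\OO$ (see Section~\ref{sect:psi}). Put
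\[
J(\vartheta):=\OO',\qquad J(\psi_\nu):=\begin{cases}H_\nu&\text{if $\nu$ is a successor},\\ (H_\nu)'&\text{if $\nu$ is a limit}.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $F$ be $\vartheta$, or $\psi_\nu$ for a computable well-order $\nu>0$. The following are equivalent for any class $\mathcal S$ of subsets of $\N$:
\begin{enumerate}[label=(\roman*)]
\item $\mathcal S$ is the spectrum of an $F$-instance.
\item $\mathcal S$ is the spectrum of a computable prae-dilator $T$ with $F(T)$ ill-founded.
\item $\mathcal S=\Desc(L)\cup\Lim(P)$ for a computable linear order $L$ and a $\Pi^1_1$-class $P$, where $L$ is ill-founded or $P$ has an element that is computable from $J(F)$.
\end{enumerate}
In particular, $\Lim(J(F))$ is the spectrum of an $F$-instance.
\end{theorem}

Part (a) of the next result answers Freund's question in the negative. Part~(b) shows how narrowly the positive answer fails: there is a $\vartheta$-instance such that $\OO'\leT W'$ holds for every witness $W$.

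\begin{corollary}\label{cor:main}
For $F$ as above and $B\subseteq\N$ we have the following:
\begin{enumerate}[label=(\alph*)]
\item Some $F$-instance has $B\leT W$ for all its witnesses $W$ if and only if $B$ is hyperarithmetical.
\item Some $F$-instance has $B\leT W'$ for all its witnesses $W$ if and only if $B\leT J(F)$.
\item The set $B$ computes a witness for every $F$-instance if and only if $J(F)\leT B'$ and $B$ computes a descending sequence in every ill-founded computable linear order.
\end{enumerate}
\end{corollary}

These results carry the analysis of Marcone and Montalb\'an over to impredicative notation systems. They detect a difference of one Turing jump between $\vartheta$ and~$\psi_1$. They also show directly why collapsing produces hyperjumps. The proofs in~\cite{freund-equivalence,freund-rathjen} pass through admissible sets, search trees and a relativized ordinal analysis. Our constructions give the same implications in about a page each (see Remark~\ref{rmk:rm}).

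Several ideas come from earlier work. Richter~\cite{richter} showed that no non-computable set is computable from all copies of a linear order. Jump inversion for structures was studied by Downey and Jockusch~\cite{downey-jockusch} and by Calvert et al.~\cite{calvert}. Section~\ref{sect:inversion} is in the spirit of these results, but it has to handle the descending sequence, which is where the information is stored in~\cite{marcone-montalban}. The weakness of descending sequences in a fixed order has been analysed by Goh, Pauly and Valenti~\cite{gpv}. Section~\ref{sect:trees} modifies the trees of partial embeddings that are used to prove Girard's $\Pi^1_2$-completeness theorem (cf.~\cite{freund-rathjen-derivatives}). Section~\ref{sect:theta} combines leftmost paths, which Marcone~\cite{marcone} connected to $\Pi^1_1$-comprehension, with finite approximations to the jump as in~\cite{marcone-montalban}. Our upper bounds start from the usual well-ordering proofs, which in the iterated case go back to Buchholz~\cite{buchholz75}.

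We use standard facts about $\Pi^1_1$-sets (see~\cite{sacks}) and three classical theorems. By \emph{Gandy's basis theorem}, each non-empty $\Sigma^1_1(Z)$-class has an element $g$ with $\OO^{g\oplus Z}\leT\OO^Z$. By the \emph{theorem of Gandy, Kreisel and Tait}~\cite{gkt}, a set that is computable from all elements of a non-empty $\Sigma^1_1$-class is hyperarithmetical. By \emph{Friedberg's theorem}~\cite{friedberg}, each Turing degree above $0'$ contains a jump.

\section{Jump Inversion for Prae-Dilators}\label{sect:inversion}

In this section we fix a computable prae-dilator $T$ and determine its spectrum. Suppose that we try to build a descending sequence from approximate information. After a wrong step we cannot move back up. However, we are also building the underlying order, so we may be able to move down to a new copy of the previous element. The following notion captures this.

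\begin{definition}\label{def:reversible}
A \emph{reversible chain} is a finite or infinite sequence of pairs $(a_n,\sigma_n)$, where $a_n$ is a finite linear order and $\sigma_n\in T_{a_n}$, such that the following holds whenever the indices are in range:
\begin{enumerate}[label=(\roman*)]
\item $a_n$ is a suborder of $a_{n+1}$, and $\sigma_{n+1}<\sigma_n$.
\item There are a finite linear order $b$ and embeddings $f:a_{n+2}\to b$ and $g:a_{n+1}\to b$ that agree on $a_n$ and satisfy $T_g(\sigma_{n+1})<T_f(\sigma_{n+2})$.
\end{enumerate}
Let $R(T)$ be the class of infinite reversible chains for which $\bigcup_na_n$ is a well-order.
\end{definition}

In (ii) one can take $b=\rng(f)\cup\rng(g)$. Hence the finite reversible chains form a computable tree, and $R(T)$ is a $\Pi^1_1$-class. We say that finite sequences $c^0,c^1,\dots$ \emph{converge} to an infinite sequence $d$ if each finite initial segment of $d$ is an initial segment of almost all $c^s$. The \emph{gaps} of a finite subset $a$ of a linear order $X$ are the $|a|+1$ intervals, possibly empty, into which $a$ divides $X\setminus a$.

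\begin{proposition}\label{prop:inversion}
We have $\Lim(R(T))\subseteq\Sp(T)$.
\end{proposition}
\begin{proof}
Assume that $A'$ computes $d=\langle d_0,d_1,\dots\rangle\in R(T)$. Let $X$ be the union of the orders in $d$. By the limit lemma there is an $A$-computable sequence of finite reversible chains $c^s$ that all begin with $d_0,d_1$ and converge to $d$. We may interpolate between consecutive chains, via their longest common initial segment, and remove repetitions. So we can assume that $c^0=\langle d_0,d_1\rangle$ and that $c^{s+1}$ results from $c^s$ by appending a pair or by deleting the last pair.

Computably in $A$, we construct finite linear orders $Y_0\subseteq Y_1\subseteq\cdots$ and embeddings $e_s$ of the last order in $c^s$ into $Y_s$. New points are always named by the least unused numbers. We start with an isomorphism $e_0$. For the step, write
\[
c^s=\langle(a_0,\sigma_0),\dots,(a_k,\sigma_k)\rangle,\qquad\tau_s:=T_{e_s}(\sigma_k),
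\]
and let $(a,\sigma)$ be the last pair of $c^{s+1}$. We choose a finite order $b$ and embeddings $f:a_k\to b$ and $g:a\to b$ with $T_g(\sigma)<T_f(\sigma_k)$, as follows. If a pair was appended, let $b=a$, let $f$ be the inclusion and let $g$ be the identity. If a pair was deleted, then $k\geq2$ and $(a,\sigma)=(a_{k-1},\sigma_{k-1})$. Here we use Definition~\ref{def:reversible}(ii), so that $f$ and~$g$ agree on $a_{k-2}$.

To obtain $Y_{s+1}$, add a new point for each element of $b\setminus\rng(f)$, in such a way that we get an embedding $h:b\to Y_{s+1}$ with $h\circ f=e_s$. \emph{Within each gap of $\rng(e_s)$, the new points are placed above all old points.} Put $e_{s+1}:=h\circ g$. Then we have
\[
\tau_{s+1}=T_h(T_g(\sigma))<T_h(T_f(\sigma_k))=\tau_s.
\]
So $A$ computes the order $Y=\bigcup_sY_s$ and a descending sequence in $T_Y$. It remains to prove that $Y$ is well-founded.

The maps $e_s$ and $e_{s+1}$ agree on $a_k$ if a pair was appended, and on $a_{k-2}$ if a pair was deleted. As the $c^s$ converge to $d$, the $e_s$ converge pointwise to an embedding $e:X\to Y$. Call a point \emph{active} at stage $s$ if it lies in $\rng(e_s)$. Its \emph{rank} at this stage is the least $n$ such that it lies in $e_s[a_n]$. Adjoin a minimum $-\infty$ to $Y$, which is always active with rank zero.

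Fix $y\in Y$. For each $s$ with $y\in Y_s$, let $x_s\leq y$ be the largest point that is active at stage $s$. The step from $s$ to $s+1$ adds no point to the interval $(x_s,y]$, by our rule for new points. It also activates no old point that was inactive. So $x_{s+1}=x_s$ holds if $x_s$ stays active.

The rank of $x_{s+1}$ at stage $s+1$ is at most the rank of $x_s$ at stage $s$. Indeed, $x_s$ stays active with the same rank if a pair was appended, or if a pair was deleted and $x_s$ has rank at most $k-2$. In the remaining case $x_s$ has rank at least $k-1$, while all points that are active at stage $s+1$ have rank at most $k-1$.

Thus the ranks of the $x_s$ have a bound $n$. For all large $s$, the active points of rank at most $n$ are $-\infty$ and the $e$-images of the points of the order in $d_n$. So $x_s$ is eventually equal to a fixed $x\in\rng(e)\cup\{-\infty\}$, and $(x,y]$ is finite in $Y$.

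We have shown that each $y\in Y$ has a largest element of $\rng(e)\cup\{-\infty\}$ weakly below it, at finite distance. Along a descending sequence in $Y$ these elements would become constant, since $X$ is well-founded. The sequence would then be confined to a finite interval, which is impossible.
\end{proof}

Next, we extract reversible chains from witnesses. Let $X$ be a non-empty well-order without a largest element. A finite set $a\subseteq X$ is \emph{closed} if it contains the immediate predecessor of each of its elements that has one. Any finite set has a least closed superset, its \emph{closure}. The non-empty gaps of a closed set have no largest element.

\begin{definition}\label{def:U}
A \emph{cut} in $T_X$ is a non-empty and upward closed set $C\subseteq T_X$ without a least element. For closed $a\subseteq X$, let $a^*\supseteq a$ be the order that results from $X$ when each non-empty gap of $a$ is replaced by a copy of $\omega$. Given a cut $C$, we put
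\[
U_a:=\{u\in T_{a^*}\mid T_h(u)\in C\text{ for some embedding $h:a^*\to X$ that fixes $a$}\}.
\]
\end{definition}

The order $a^*$ is determined by the finite order $a$ and the list of its empty gaps. It has a computable embedding into $\omega^2$. For $u\in T_{a^*}$, let $c(u)\subseteq a^*$ be the least set that contains $a\cup\supp(u)$ and meets each copy of $\omega$ in an initial segment. This set is finite. Since non-empty gaps have no largest element, we get the following:
\begin{enumerate}[label=(E\arabic*)]
\item Any finite subset of $X$ lies in the range of an embedding $a^*\to X$ that fixes~$a$. In particular $U_a$ is non-empty.
\item Any embedding $c(u)\to X$ that fixes $a$ extends to $a^*$. So the definition of $U_a$ is not affected if we use embeddings of $c(u)$ in place of $a^*$.
\end{enumerate}

\begin{lemma}\label{lem:extract}
Let $X$ and $C$ be as above, and assume that each $U_a$ has a least element~$u_a$. Assume that $B$ computes $X$ and enumerates $C$. Assume also that, given a finite subset of $X$, it computes the closure $a$, the list of empty gaps of $a$, and $u_a$. Then $B$ computes an element of $R(T)$.
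\end{lemma}
\begin{proof}
We construct closed sets $a_n\subseteq X$ and elements $\sigma_n\in C\cap T_{a_n}$. Start with any $\sigma_0\in C$ and the closure of its support. Given $a=a_n$ and $\sigma_n$, search for an embedding $h:c(u_a)\to X$ that fixes $a$ and satisfies $T_h(u_a)\in C$. Then search for a $\sigma_{n+1}\in C$ below both $\sigma_n$ and $T_h(u_a)$. Let $a_{n+1}$ be the closure of $a\cup\supp(\sigma_{n+1})$.

Only condition (ii) of Definition~\ref{def:reversible} needs an argument. By (E2) we can extend~$h$ to $a^*$. By (E1) there is an embedding $h':a^*\to X$ that fixes $a$ and has $a_{n+2}$ in its range. Let $j:a_{n+2}\to a^*$ be the restriction of its inverse. Then $h'$ shows $T_j(\sigma_{n+2})\in U_a$. The minimality of $u_a$ yields
\[
\sigma_{n+1}<T_h(u_a)\leq T_{h\circ j}(\sigma_{n+2}).
\]
So we can take $f=h\circ j$, with $b=\rng(f)\cup a_{n+1}\subseteq X$ and the inclusion as $g$.
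\end{proof}

This gives the first half of Theorem~\ref{thm:spectra}:

\begin{theorem}\label{thm:normal-form}
We have $\Sp(T)=\Desc(T_{\omega^2})\cup\Lim(R(T))$.
\end{theorem}
\begin{proof}
The inclusion from right to left follows from Proposition~\ref{prop:inversion} and the fact that $\omega^2$ is a computable well-order. Conversely, assume that $A$ computes a well-order~$Y$ and a descending sequence in $T_Y$. Order $X=(1+Y)\times\omega$ lexicographically and embed $Y$ by $y\mapsto(y,0)$. Let $C\subseteq T_X$ be the upward closure of the image of our sequence. This is a cut that $A$ can enumerate. The closure of a finite set is obtained by adding $(y,j)$ for each of its elements $(y,i)$ and all $j<i$. A gap of a closed set is empty precisely if it lies below the minimum of $X$ or between points $(y,i)$ and $(y,i+1)$. So $A$ computes closures and empty gaps. By (E2) the sets $U_a$ are uniformly enumerable in $A$.

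If some $U_a$ has no least element, then $A$ computes a descending sequence in $T_{a^*}$, and hence one in $T_{\omega^2}$. Otherwise $A'$ computes the map $a\mapsto u_a$, and Lemma~\ref{lem:extract} yields $A\in\Lim(R(T))$.
\end{proof}

For example, if $T_{\omega^2}$ is well-founded and $T$ has a low witness, then it has a computable witness. We also obtain a basis theorem. It does not follow from the classical ones alone, since the witnesses form a $\Pi^1_1$-class and $\OO$ is a $\Pi^1_1$-singleton.

\begin{corollary}\label{cor:avoid}
Assume that $T$ has a witness and that $B$ is computable from all its witnesses. Then $B$ is hyperarithmetical. If $T_{\omega^2}$ is well-founded, then $B$ is computable.
\end{corollary}
\begin{proof}
If $T_{\omega^2}$ is ill-founded, apply the theorem of Gandy, Kreisel and Tait to the class of its descending sequences. Otherwise some set $D$ codes an element of $R(T)$. Given a non-computable $B$, it suffices to find $A$ with $D\leT A'$ and $B\not\leT A$.

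This is a standard variant of Friedberg's construction. At step $e$, ask whether the current initial segment of $A$ has two extensions on which the $e$-th Turing functional gives conflicting values. If so, take the first such pair and pass to a member that gives a value in conflict with $B$. In either case, append the bit $D(e)$. If there is no such pair, the functional is partial or computable on $A$. Hence $B\not\leT A$. The set $A\oplus0'$ can retrace the construction, so it computes $D$.
\end{proof}

\section{Prae-Dilators with a Prescribed Spectrum}\label{sect:trees}

We now realize the classes $\Lim(P)$ as spectra. The same construction will supply the instances in the next two sections.

Consider a tree of finite sequences in which the immediate successors of each node are linearly ordered. In the Kleene-Brouwer order we have $s\kb t$ if $s$ properly extends $t$, or if $s$ has the smaller entry at the first position where the two differ. We recall the following fact:
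\begin{enumerate}[label=(KB)]
\item If the immediate successors of each node are well-ordered, then any descending sequence for $\kb$ converges to a path.
\end{enumerate}
Indeed, suppose that almost all members extend a node of length $n$. Then almost all extend it properly. Their entries at position $n$ are weakly decreasing and hence eventually constant.

\begin{definition}
A \emph{decorated tree} is a computable tree $S$ of finite sequences over a computable well-order, with a computable assignment of finite linear orders $I_s$ to the nodes $s\in S$. We demand that $I_{\langle\rangle}$ is empty and that $I_s$ is a suborder of $I_t$ when $t$ extends $s$. A path $f$ through $S$ is \emph{sound} if $I_f:=\bigcup_nI_{f\restriction n}$ is well-founded. Let $P_S$ be the class of sound paths.
\end{definition}

Clearly $P_S$ is a $\Pi^1_1$-class. Conversely, each $\Pi^1_1$-class has this form with $S=\N^{<\omega}$. To see this, take the $f$-computable tree from the Kleene normal form, and let the $I_{f\restriction n}$ be finite approximations to its Kleene-Brouwer order.

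\begin{definition}\label{def:TS}
For a decorated tree $S$ and a linear order $X$, let $T^S_X$ consist of the triples $(s,z,r)$, where $s\in S$, where $z$ is a sequence of length $|s|$ over $\{\bot\}\cup X$, and where $r:I_s\to X$ is an embedding. We identify such a triple with the sequence whose entry at position $n<|s|$ is
\[
\bigl(z(n),\,s(n),\,r\res I_{s\restriction(n+1)}\bigr).
\]
These sequences form a tree. The immediate successors of a node are compared lexicographically, with $\bot$ below $X$. If the first two components agree, then the third components are functions on the same finite order, which we also compare lexicographically. We give $T^S_X$ the Kleene-Brouwer order. The support of $(s,z,r)$ consists of the elements of $X$ that occur as values of $z$ or $r$. Embeddings act on these values.
\end{definition}

This defines a computable prae-dilator. The given description of $T^S_X$ is uniformly computably isomorphic to the order recovered from the finite values, and we identify the two. The only purpose of the component $z$ is to make steps reversible.

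\begin{proposition}\label{prop:TS}
We have $\Sp(T^S)=\Lim(P_S)$.
\end{proposition}
\begin{proof}
Assume that $A$ computes a well-order $X$ and a descending sequence in $T^S_X$. By (KB) the sequence converges, and $A'$ computes the limit. The latter provides a path $f$ through $S$ and an embedding of $I_f$ into $X$. So $f$ is sound.

Conversely, assume that $A'$ computes a sound path $f$. Put new points $z_0<z_1<\cdots$ below $I_f$, so that we get a well-order $\omega+I_f$. Set
\[
a_n:=\{z_0,\dots,z_{n-1}\}\cup I_{f\restriction n},\qquad\sigma_n:=(f\res n,\langle z_0,\dots,z_{n-1}\rangle,r_n),
\]
where $r_n$ is the inclusion. The $\sigma_n$ descend, as each extends the previous one. To verify condition (ii) of Definition~\ref{def:reversible}, extend $a_{n+2}$ to an order $b$ by a new point $z'$ immediately below $z_n$. Let $g:a_{n+1}\to b$ send $z_n$ to $z'$ and fix all other points. Then $T^S_g(\sigma_{n+1})$ and $\sigma_{n+2}$ agree at the positions below $n$, and the former has the smaller entry at position $n$. Thus $A'$ computes an element of $R(T^S)$, and Proposition~\ref{prop:inversion} gives $A\in\Sp(T^S)$.
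\end{proof}

We view a linear order $L$ as a constant prae-dilator with empty supports, so that $\Sp(L)=\Desc(L)$. The sum $T+D$ of prae-dilators places $T_X$ below $D_X$. A descending sequence in a sum eventually stays in one summand, which yields
\[
\Sp(T+D)=\Sp(T)\cup\Sp(D).
\]

\begin{proof}[Proof of Theorem~\ref{thm:spectra}]
One direction is Theorem~\ref{thm:normal-form}. For the other, write $P=P_S$ and observe $\Sp(L+T^S)=\Desc(L)\cup\Lim(P)$.
\end{proof}

\section{The Bachmann-Howard Collapse and the Hyperjump}\label{sect:theta}

In this section we prove matching bounds for $\vartheta$. The upper bound is the familiar well-ordering proof, read effectively.

\begin{proposition}\label{prop:theta-upper}
If $T$ is a computable prae-dilator and $\vartheta(T)$ is ill-founded, then $\OO$ computes a witness for $T$.
\end{proposition}
\begin{proof}
The well-founded part $\Omega$ of $\vartheta(T)$ is $\Pi^1_1$. So $\OO$ computes $\Omega$ and the set
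\[
N:=\{\sigma\in T_\Omega\mid\vartheta(\sigma)\notin\Omega\}.
\]
A shortest term outside $\Omega$ shows that $N$ is non-empty. It suffices to prove that $N$ has no least element. Given $\sigma\in N$, let $\vartheta(\tau)$ be a shortest term that lies below $\vartheta(\sigma)$ and outside $\Omega$. The elements of $\supp(\tau)$ are shorter and smaller than $\vartheta(\tau)$, so we get $\tau\in N$. All elements of $\supp(\sigma)\subseteq\Omega$ lie below $\vartheta(\tau)$. Hence $\sigma\leq\tau$ would imply $\vartheta(\sigma)\leq\vartheta(\tau)$, and we must have $\tau<\sigma$.
\end{proof}

For the lower bound we fix a Kleene normal form. This is a family of trees $Q^Z_e\subseteq\N^{<\omega}$, uniformly computable from $e$ and $Z$, such that each $\Pi^1_1$-statement about~$Z$ says that a certain $Q^Z_e$ is well-founded. The index $e$ can be computed from the statement and does not depend on $Z$. We take $\OO^Z=\{e\mid Q^Z_e\text{ is well-founded}\}$ and $\OO=\OO^\emptyset$.

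\begin{theorem}\label{thm:theta-lower}
There is a decorated tree $S$ with $\Sp(T^S)=\Lim(\OO')$ such that $T^S+D$ is a $\vartheta$-instance for every computable prae-dilator $D$.
\end{theorem}
\begin{proof}
We use the Cantor pairing function. Let $Q\subseteq\N^{<\omega}$ be a computable tree whose paths are the functions $f$ that satisfy one of the following for each $e$:
\begin{itemize}
\item $f(\langle e,0\rangle)=1$, and $f(\langle e,n+1\rangle)=0$ for all $n$,
\item $f(\langle e,0\rangle)=0$, and $n\mapsto f(\langle e,n+1\rangle)$ is a path through $Q^\emptyset_e$.
\end{itemize}
Choosing the first alternative for all $e$, we see that $Q$ has a computable path. The leftmost path $\ell$ of $Q$ is computable from $\OO$. It takes the second alternative whenever $Q^\emptyset_e$ is ill-founded, since we could otherwise change the $e$-th column to move further left. So $\ell$ and $\OO$ are Turing equivalent.

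Write $\pi<_L\rho$ if $\pi$ and $\rho$ differ at some position and $\pi$ is smaller at the first such position. Put $\#\rho=\prod_{i<|\rho|}p_i^{\rho(i)+1}$, where $p_i$ is the $i$-th prime, and
\[
\Left(\rho):=\{\pi\in Q\mid\pi<_L\rho\text{ and }\#\pi<\#\rho\},
\]
ordered by $\kb$. These finite orders grow when $\rho$ is extended. Their union along a path $f$ is $\{\pi\in Q\mid\pi<_Lf\}$. By (KB) this union is well-founded precisely if $f=\ell$.

For a finite or infinite sequence $\rho$, let $h_\rho(e)$ be the least natural number $k\leq|\rho|$ such that machine $e$ halts on input $e$ within $k$ steps with oracle $\rho\res k$. Put $h_\rho(e)=\infty$ if there is none. The nodes of $S$ are sequences over $\N\times(\N\cup\{\infty\})$, with the lexicographic order on this alphabet. We write them as pairs $(\rho,j)$ of sequences of equal length. Such a pair belongs to $S$ if $\rho\in Q$ and
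\[
\min\{j(e),|\rho|+1\}=\min\{h_\rho(e),|\rho|+1\}\quad\text{for all }e<|\rho|.
\]
We set $I_{(\rho,j)}:=\Left(\rho)$. The paths of $S$ are the pairs $(f,h_f)$ for paths $f$ of $Q$. The only sound path is $(\ell,h_\ell)$, which has the degree of $\ell'$. Now Proposition~\ref{prop:TS} yields $\Sp(T^S)=\Lim(\OO')$.

Let $X=\vartheta(T^S+D)$. We shall define a computable embedding $\rho\mapsto t_\rho$ of $(Q,\kb)$ into $X$. The computable path of $Q$ then gives the required descending sequence. By recursion on $\#\rho$ we put
\[
t_\rho:=\vartheta(\tau_\rho)\quad\text{with}\quad\tau_\rho:=\bigl((\rho,h_\rho\res|\rho|),\langle\bot,\dots,\bot\rangle,r_\rho\bigr),
\]
where $r_\rho(\pi)=t_\pi$ for $\pi\in\Left(\rho)$. By induction on $m$ we show that $t_\rho$ is defined for $\#\rho\leq m$, and that
\[
\pi\kb\rho\quad\Rightarrow\quad t_\pi<t_\rho
\]
holds for $\#\pi,\#\rho\leq m$. The induction hypothesis ensures that $r_\rho$ is an embedding, so that $\tau_\rho$ lies in $T^S_X$. For the implication we use a side induction on $\#\pi+\#\rho$.

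First assume that $\pi$ properly extends $\rho$. At any position $n<|\rho|$, the entries of $\tau_\pi$ and $\tau_\rho$ agree except for the components $h_\pi(n)\leq h_\rho(n)$. So we have $\tau_\pi<\tau_\rho$. Any element of $\supp(\tau_\pi)$ has the form $t_{\pi'}$ with $\pi'\kb\pi\kb\rho$ and $\#\pi'<\#\pi$. It lies below $t_\rho$ by the side induction hypothesis. Definition~\ref{def:collapse}(i) yields $t_\pi<t_\rho$.

Now assume $\pi<_L\rho$, with first difference at position $n$. Let $\pi'=\pi\res(n+1)$. We have $\#\pi'<\#(\rho\res(n+1))\leq\#\rho$ and hence $\pi'\in\Left(\rho)$. So $t_{\pi'}$ lies in the support of~$\tau_\rho$, and Definition~\ref{def:collapse}(ii) yields $t_{\pi'}<t_\rho$. Finally, we have $t_\pi\leq t_{\pi'}$, because of $\pi=\pi'$ or by the side induction hypothesis.
\end{proof}

\section{Iterated Collapsing and Iterated Hyperjumps}\label{sect:psi}

Fix a computable well-order $\nu>0$. By recursion on $\alpha\leq\nu$ we define
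\[
H_\alpha:=\{\langle\beta,e\rangle\mid\beta<\alpha\text{ and $Q^{H_\beta}_e$ is well-founded}\}.
\]
Thus $H_{\alpha+1}$ has the degree of $\OO^{H_\alpha}$, and joins are taken at limits. We again begin with the upper bound. The usual well-ordering proof suffices for limit $\nu$. For successors, jump inversion improves it by one jump.

\begin{proposition}\label{prop:psi-upper}
If $T$ is a computable prae-dilator and $\psi_\nu(T)$ is ill-founded, then there is an $A\in\Sp(T)$ with $A'\leT J(\psi_\nu)$.
\end{proposition}
\begin{proof}
Call $\alpha$ the level of the term $\psi_\alpha(\tau)$, and call the elements of $\supp(\tau)$ its immediate subterms. Put $E_\alpha(t)=\{t\}$ if $t$ has level below $\alpha$. Otherwise, let $E_\alpha(t)$ be the union of the sets $E_\alpha(s)$ for the immediate subterms $s$ of $t$. By recursion on $\alpha<\nu$, let $\Omega_\alpha$ be the well-founded part of the order
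\[
M_\alpha:=\{t\in\psi_\nu(T)\mid t\text{ has level $\alpha$ and }E_\alpha(t)\subseteq\textstyle\bigcup_{\beta<\alpha}\Omega_\beta\}.
\]
Then $\Omega:=\bigcup_{\alpha<\nu}\Omega_\alpha$ is a well-order. By effective transfinite recursion, $M_\alpha$ is computable from $H_\alpha$ and $\Omega_\alpha$ is computable from $H_{\alpha+1}$, uniformly in $\alpha$.

For $t\in\Omega$ we have $E_\alpha(t)\subseteq\Omega$ for all $\alpha$, by induction on the length of $t$. Indeed, if $t$ has level $\beta\geq\alpha$, then $E_\alpha(t)$ is the union of the sets $E_\alpha(s)$ for the shorter terms $s\in E_\beta(t)\subseteq\Omega$. It follows that $\psi_\alpha(\sigma)$ lies in $M_\alpha$ whenever it is defined and $\sigma\in T_\Omega$. Put
\[
N_\alpha:=\{\tau\mid\psi_\alpha(\tau)\text{ is defined and lies in }M_\alpha\setminus\Omega\}.
\]
A shortest term outside $\Omega$ shows that some $N_\alpha\cap T_\Omega$ is non-empty. We claim:
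\begin{equation}\tag{$\dagger$}
\text{For $\tau\in N_\alpha$ there are $\gamma\geq\alpha$ and $\sigma\in N_\gamma\cap T_\Omega$ with $\sigma<\tau$.}
\end{equation}
By the definition of $\Omega_\alpha$ there is a $\tau'<\tau$ in $N_\alpha$. Starting from $\psi_\alpha(\tau')$, pass to an immediate subterm outside $\Omega$ for as long as this is possible. All terms on the way have level at least $\alpha$, because of $E_\alpha(\psi_\alpha(\tau'))\subseteq\Omega$. We end with a term $\psi_\gamma(\sigma)\notin\Omega$ such that $\sigma\in T_\Omega$ and $\sigma\in\{\tau'\}\cup G_\alpha(\tau')$. This gives $\sigma\in N_\gamma$ and $\sigma\leq\tau'<\tau$, as claimed.

By $(\dagger)$, the set $H_\nu$ computes a descending sequence in $T_\Omega$. If $\nu$ is a limit, we can thus take $A=H_\nu$.

Now let $\nu=\mu+1$. If $\Omega$ is computable from $H_\mu$, or if $T_{\omega^2}$ is ill-founded, then there is an $H_\mu$-computable well-order on which $T$ has an ill-founded value. Gandy's basis theorem provides a descending sequence $g$ in this value with $(g\oplus H_\mu)'\leT H_\nu$, and we are done. So assume that neither is the case.

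The set $\Omega$ is an initial segment of the $H_\mu$-computable order $Y=\bigcup_{\beta<\mu}\Omega_\beta\cup M_\mu$. As $\Omega$ is not $H_\mu$-computable, it is non-empty, has no largest element and differs from~$Y$. In particular $N_\mu$ is non-empty. By $(\dagger)$ with $\alpha=\gamma=\mu$, the upward closure $C$ of $N_\mu\cap T_\Omega$ in $T_\Omega$ is a cut. We want to apply Lemma~\ref{lem:extract} with $X=\Omega$ and $B=H_\nu$. This oracle enumerates $C$. It also finds closures and empty gaps, which only involves arithmetical questions about $Y$. Each $U_a$ has a least element, since $T_{a^*}$ embeds into the well-order $T_{\omega^2}$. To compute that element we show
\[
u\in U_a\quad\Leftrightarrow\quad\begin{aligned}[t]&\tau\leq T_h(u)\text{ for some }\tau\in N_\mu\\&\text{and some embedding $h:c(u)\to Y$ that fixes $a$.}\end{aligned}
\]
The direction from left to right is immediate. For the converse we may assume $\tau\in T_\Omega$, by $(\dagger)$. Let $b=\rng(h)\cup\supp(\tau)$. Since $\Omega$ is a non-empty initial segment of $Y$ without a largest element, there is an embedding $j:b\to\Omega$ that fixes $b\cap\Omega$. We get $\tau=T_j(\tau)\leq T_{j\circ h}(u)$. Hence $T_{j\circ h}(u)$ lies in $C$, and (E2) yields $u\in U_a$.

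As $N_\mu$ is $\Sigma^1_1(H_\mu)$, the same holds for $U_a$, uniformly in $a$ and its list of empty gaps. The statement that $U_a$ has no element below $u$ is then $\Pi^1_1(H_\mu)$. So $H_\nu$ can find the least element of $U_a$. Lemma~\ref{lem:extract} shows that $H_\nu$ computes an element of~$R(T)$. By Friedberg's theorem there is an $A$ such that $A'$ has the degree of $H_\nu$. Proposition~\ref{prop:inversion} gives $A\in\Sp(T)$.
\end{proof}

For the lower bound we consider guesses at the entire hierarchy. A guess will either declare that a tree is well-founded, by the value $\infty$, or exhibit a path. When a guess is improved at level $\alpha$, the higher levels refer to a new oracle and must be reset to~$\infty$. These resets will match the definition of $G_\alpha$.

Let $i(\alpha,e)$ be a computable index such that $Q^Z_{i(\alpha,e)}$ is ill-founded precisely if machine $e$ halts on input $e$ with oracle $Z$, without querying any pair $\langle\beta,e'\rangle$ with $\alpha\leq\beta<\nu$. If $\nu$ is a limit, then we have
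\begin{equation}\tag{$\ddagger$}
e\in(H_\nu)'\quad\Leftrightarrow\quad Q^{H_\alpha}_{i(\alpha,e)}\text{ is ill-founded for some }\alpha<\nu.
\end{equation}

\begin{definition}\label{def:guess}
An \emph{assignment} $f$ has entries $f(\alpha,e,n)\in\N\cup\{\infty\}$ for $\alpha<\nu$ and $e,n\in\N$, as well as entries $f(e)\in\nu\cup\{\infty\}$ for $e\in\N$. The function $n\mapsto f(\alpha,e,n)$ is a \emph{column} of level $\alpha$, and the entries $f(e)$ are \emph{pointers}. Put
\[
Z^f_\alpha:=\{\langle\beta,e\rangle\mid\beta<\alpha\text{ and }f(\beta,e,0)=\infty\}.
\]
We call $f$ \emph{consistent} if the following holds:
\begin{enumerate}[label=(\roman*)]
\item Each column $f(\alpha,e,\cdot)$ is constantly $\infty$ or a path through $Q_e^{Z^f_\alpha}$.
\item The pointer $f(e)$ is the least $\alpha$ with $f(\alpha,i(\alpha,e),0)\neq\infty$, and it is $\infty$ if there is no such $\alpha$.
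\end{enumerate}
\end{definition}

Enumerate the positions of all entries computably, in order type $\omega$. Assignments then become sequences over the well-order $\omega+\nu+\{\infty\}$. Consistency is a $\Pi^0_1$-condition. So there is a computable tree $S$, consisting of initial segments of assignments, whose paths are exactly the consistent assignments. One path is constantly~$\infty$.

The level of a column entry is the level of its column. The level of a pointer other than $\infty$ is its value. If $p$ is an assignment or an initial segment of one, let $p^\alpha$ result from $p$ when all entries of level above $\alpha$ are replaced by $\infty$. If $f$ is consistent, then so is $f^\alpha$. Write $q\sqsubseteq p$ if $|q|\leq|p|$ and $q(n)\leq p(n)$ for all $n<|q|$. Write $q\sqsubset p$ if, in addition, $q(n)<p(n)$ holds for some $n<|q|$. For finite sequences, $q\sqsubset p$ implies $q\kb p$. We will need the following property:
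\begin{equation}\tag{$*$}
\text{If $p=p^\alpha$ and $q\sqsubseteq p$ and $\gamma\geq\alpha$, then $q^\gamma\sqsubseteq p$.}
\end{equation}
To see this, consider $n<|q|$ with $p(n)\neq\infty$. The entry $p(n)$ has level at most $\alpha$. So does $q(n)\leq p(n)$, which is therefore unchanged in $q^\gamma$.

To decorate $S$, code each pair $(\alpha,q)\in\nu\times S$ by a number $\ulcorner\alpha,q\urcorner\geq|q|$, and put
\[
I_p:=\{(\alpha,q)\in\nu\times S\mid q=q^\alpha\text{ and }q\sqsubset p^\alpha\text{ and }\ulcorner\alpha,q\urcorner<|p|\}.
\]
We order these pairs lexicographically, with $\kb$ on the second component. For a path $f$, the order $I_f$ consists of all $(\alpha,q)\in\nu\times S$ with $q=q^\alpha\sqsubset f^\alpha$.

\begin{lemma}\label{lem:sound}
Every sound path of $S$ computes $J(\psi_\nu)$, and some sound path is computable from $J(\psi_\nu)$.
\end{lemma}
\begin{proof}
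Let $f$ be sound. We claim that the column $f(\alpha,e,\cdot)$ is constantly $\infty$ precisely if $Q_e^{Z^f_\alpha}$ is well-founded. One direction is part of consistency. For the other, assume that the column is constantly $\infty$ while the tree has a path. In $f^\alpha$, replace the column by this path and adjust the pointers according to Definition~\ref{def:guess}(ii). No pointer increases. The result is a consistent assignment $g=g^\alpha$ with $g\res n\sqsubset f^\alpha$ for all large~$n$. For these $n$, the pairs $(\alpha,g\res n)$ form a descending sequence in $I_f$. This contradiction proves the claim.

By induction we get $Z^f_\alpha=H_\alpha$ for all $\alpha\leq\nu$. So $f$ computes $H_\nu$. If $\nu$ is a limit, then the pointers of $f$ compute $(H_\nu)'$, due to $(\ddagger)$.

For the second part, let the column $f(\alpha,e,\cdot)$ be the leftmost path of $Q^{H_\alpha}_e$ if this tree is ill-founded, and constantly $\infty$ otherwise. Add the pointers that make $f$ consistent. The columns are uniformly computable from $H_\nu$, so the pointers are computable from $(H_\nu)'$. For $\nu=\mu+1$, the choice of $i(\alpha,e)$ shows that the sequence of pointers is arithmetical in $H_\mu$, and hence computable from $H_\nu$. In both cases we have $f\leT J(\psi_\nu)$.

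Suppose that $I_f$ has a descending sequence. We may assume that it has the form $(\alpha,q_0),(\alpha,q_1),\dots$ for a fixed $\alpha$. By (KB) the $q_m$ converge to a consistent assignment $g$, which satisfies $g=g^\alpha\sqsubseteq f^\alpha$.

By induction on $\beta\leq\alpha$, the columns of level $\beta$ in $g$ and $f$ coincide. Indeed, the induction hypothesis gives $Z^g_\beta=H_\beta$. If $Q_e^{H_\beta}$ is well-founded, then both columns are constantly $\infty$. If not, then the column of $g$ is a path that is pointwise bounded by the leftmost path, so that the two are equal.

Since pointers are determined by columns, we obtain $g=f^\alpha$. Hence some $q_m$ with $m>0$ extends $f^\alpha\res|q_0|$. But then $q_0\sqsubset f^\alpha$ implies $q_0\kb q_m$, against our assumption. Thus $f$ is sound.
\end{proof}

\begin{theorem}\label{thm:psi-lower}
The decorated tree $S$ satisfies $\Sp(T^S)=\Lim(J(\psi_\nu))$, and $T^S+D$ is a $\psi_\nu$-instance for every computable prae-dilator $D$.
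\end{theorem}
\begin{proof}
The first claim follows from Proposition~\ref{prop:TS} and Lemma~\ref{lem:sound}. For the second, let $X=\psi_\nu(T^S+D)$. By recursion on the length of $p\in S$ we put
\[
\tau_p:=(p,\langle\bot,\dots,\bot\rangle,r_p)\quad\text{with}\quad r_p(\gamma,q):=\psi_\gamma(\tau_q)\text{ for }(\gamma,q)\in I_p.
\]
Note that $(\gamma,q)\in I_p$ entails $|q|<|p|$. By induction on $m$ we verify the following for $p,p'\in S$ of length at most $m$:
\begin{enumerate}[label=(\alph*)]
\item $\tau_p$ is an element of $T^S_X$.
\item $p\kb p'$ implies $\tau_p<\tau_{p'}$.
\item If $p=p^\alpha$, then $\psi_\alpha(\tau_p)$ is defined.
\end{enumerate}
By the induction hypothesis for (c) and (b), the map $r_p$ is defined and is an embedding. This gives (a). The entry of $\tau_p$ at position $n$ depends only on $p\res(n+1)$, and its first two components are $\bot$ and $p(n)$. This gives (b).

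For (c), observe that any element of $G_\alpha(\tau_p)$ has the form $\tau_{q_k}$ with $k>0$, for a sequence $p=q_0,q_1,\dots,q_k$ with $(\gamma_l,q_{l+1})\in I_{q_l}$ and $\gamma_l\geq\alpha$ for all $l<k$. If we have $q_l\sqsubseteq p$, then $(*)$ yields
\[
q_{l+1}\sqsubset(q_l)^{\gamma_l}\sqsubseteq p
\]
and hence $q_{l+1}\sqsubset p$. Inductively we get $q_k\sqsubset p$. Now (b) gives $\tau_{q_k}<\tau_p$, as needed for~(c).

Finally, let $p_n\in S$ consist of $n$ entries $\infty$. By (b) and (c), the terms $\psi_0(\tau_{p_n})$ form a computable descending sequence in $X$.
\end{proof}

\section{The Spectra of Collapsing Principles}

To complete the classification, we must realize the classes $\Desc(L)$ by instances. As before, $F$ is $\vartheta$ or one of the $\psi_\nu$.

\begin{lemma}\label{lem:desc}
For each ill-founded computable linear order $L$ there is a computable prae-dilator $T$ with $\Sp(T)=\Desc(L)$, such that $T+D$ is an $F$-instance for every computable prae-dilator $D$.
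\end{lemma}
\begin{proof}
Let $S$ consist of the sequences $0^n$, decorated by the suborders $L\cap\{0,\dots,n-1\}$ of $L$. The only path of $S$ is not sound. So $T:=L+T^S$ has spectrum $\Desc(L)$.

Let $X=F(T+D)$. Write $\chi$ for the collapse $\vartheta$ or for the partial function $\tau\mapsto\psi_0(\tau)$, depending on $F$. Since the elements of $L$ have empty support, $\chi$ restricts to an embedding of $L$ into $X$. We get a computable descending sequence of elements
\[
\tau_n:=(0^n,\langle\bot,\dots,\bot\rangle,\chi\res I_{0^n})\in T^S_X.
\]
For $F=\psi_\nu$ we have $G_0(\tau_n)\subseteq L$. So the terms $\psi_0(\tau_n)$ are defined and descend. For $F=\vartheta$, Definition~\ref{def:collapse}(i) yields $\vartheta(x)<\vartheta(\tau_n)$ for all $x\in L$. A second application gives $\vartheta(\tau_{n+1})<\vartheta(\tau_n)$.
\end{proof}

We can now prove the remaining results from the introduction.

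\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (i) implies (ii). Assume that $T$ is as in (ii). By Propositions~\ref{prop:theta-upper} and~\ref{prop:psi-upper} there is an $A\in\Sp(T)$ with $A'\leT J(F)$. Theorem~\ref{thm:normal-form} gives $\Sp(T)=\Desc(L)\cup\Lim(P)$ for $L=T_{\omega^2}$ and $P=R(T)$. If $A$ lies in $\Desc(L)$, then $L$ is ill-founded. Otherwise $A'$, and hence $J(F)$, computes an element of $P$. This establishes (iii).

Now assume (iii). By Proposition~\ref{prop:TS} there is a computable prae-dilator $D$ with $\Sp(D)=\Lim(P)$. If $L$ is ill-founded, take $T$ from Lemma~\ref{lem:desc}. Then $T+D$ is an $F$-instance with spectrum $\mathcal S$. If $L$ is well-founded, then $\Desc(L)$ is empty and we have $\Lim(J(F))\subseteq\Lim(P)$. For $S$ as in Theorem~\ref{thm:theta-lower} or~\ref{thm:psi-lower}, the $F$-instance $T^S+D$ has spectrum $\Lim(J(F))\cup\Lim(P)=\mathcal S$. The final claim follows from the same two theorems, applied to the empty prae-dilator $D$.
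\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In (a), the condition is necessary by Corollary~\ref{cor:avoid}. Conversely, Marcone and Montalb\'an~\cite{marcone-montalban} provide, for each computable ordinal $\alpha$, an ill-founded computable linear order all of whose descending sequences compute~$0^{(\omega^\alpha)}$. Apply Lemma~\ref{lem:desc} to these orders. In (b), necessity follows from Propositions~\ref{prop:theta-upper} and~\ref{prop:psi-upper}, and sufficiency from the instance with spectrum $\Lim(J(F))$. For (c), note that the spectrum of any $F$-instance contains $\Lim(J(F))$ or a class $\Desc(L)$ with $L$ computable and ill-founded, by Theorem~\ref{thm:main}. Each of these classes is itself the spectrum of an $F$-instance.
\end{proof}

\begin{remark}\label{rmk:rm}
The lower bounds relativize, and they give new proofs of the difficult implications in~\cite{freund-equivalence,freund-computable,freund-rathjen}. For this one only needs the following steps, all of which are available in $\aca$. The proof of Theorem~\ref{thm:theta-lower} or~\ref{thm:psi-lower} constructs a descending sequence in $F(T^S)$, using arithmetical induction. If $F$ maps dilators to well-orders, then $T^S$ must have a witness. By (KB) we get a sound path. For $F=\vartheta$ this yields the leftmost path of $Q$, and hence the hyperjump. For $F=\psi_\nu$, the first paragraph in the proof of Lemma~\ref{lem:sound} shows that the sets $Z^f_\alpha$ satisfy the recursion equation of the hyperjump hierarchy. To reach the base theory $\rca$ for $\vartheta$, it suffices to derive arithmetical comprehension, which is the first step in~\cite[Section~3]{freund-computable}.
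\end{remark}

Corollary~\ref{cor:main} shows that such a preliminary step has computational significance. One application of the Bachmann-Howard principle to a computable instance cannot guarantee the hyperjump. Two consecutive applications can: the first produces a set $W$ with $\OO'\leT W'$, and the second produces $W'$, by part (a) relative to $W$. We do not know if the same happens for the uniform Kruskal theorem of~\cite{frw}, where a witness consists of a well partial order and a bad sequence. Our proof of jump inversion only keeps track of the last element of a descending sequence, while a bad sequence is constrained by all its earlier members. Which classes are the spectra of witnesses in that setting?

\begin{thebibliography}{99}

\bibitem{buchholz75} W.~Buchholz, \emph{Normalfunktionen und konstruktive Systeme von Ordinalzahlen}, Proof Theory Symposion Kiel 1974, Lecture Notes in Mathematics, vol.~500, Springer, 1975, pp.~4--25.

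\bibitem{buchholz86} W.~Buchholz, \emph{A new system of proof-theoretic ordinal functions}, Annals of Pure and Applied Logic \textbf{32} (1986), 195--207.

\bibitem{calvert} W.~Calvert, A.~Frolov, V.~Harizanov, J.~Knight, C.~McCoy, A.~Soskova and S.~Vatev, \emph{Strong jump inversion}, Journal of Logic and Computation \textbf{28} (2018), 1499--1522.

\bibitem{downey-jockusch} R.~Downey and C.~Jockusch, \emph{Every low Boolean algebra is isomorphic to a recursive one}, Proceedings of the American Mathematical Society \textbf{122} (1994), 871--880.

\bibitem{freund-equivalence} A.~Freund, \emph{$\Pi^1_1$-comprehension as a well-ordering principle}, Advances in Mathematics \textbf{355} (2019), article no.~106767.

\bibitem{freund-computable} A.~Freund, \emph{Computable aspects of the Bachmann-Howard principle}, Journal of Mathematical Logic \textbf{20} (2020), no.~2, article no.~2050006.

\bibitem{freund-rathjen-derivatives} A.~Freund and M.~Rathjen, \emph{Derivatives of normal functions in reverse mathematics}, Annals of Pure and Applied Logic \textbf{172} (2021), article no.~102890.

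\bibitem{freund-rathjen} A.~Freund and M.~Rathjen, \emph{Well ordering principles for iterated $\Pi^1_1$-comprehension}, Selecta Mathematica \textbf{29} (2023), article no.~76.

\bibitem{frw} A.~Freund, M.~Rathjen and A.~Weiermann, \emph{Minimal bad sequences are necessary for a uniform Kruskal theorem}, Advances in Mathematics \textbf{400} (2022), article no.~108265.

\bibitem{friedberg} R.~Friedberg, \emph{A criterion for completeness of degrees of unsolvability}, The Journal of Symbolic Logic \textbf{22} (1957), 159--160.

\bibitem{gkt} R.~Gandy, G.~Kreisel and W.~Tait, \emph{Set existence}, Bulletin de l'Acad\'emie Polonaise des Sciences \textbf{8} (1960), 577--582.

\bibitem{girard} J.-Y.~Girard, \emph{$\Pi^1_2$-logic, part 1: Dilators}, Annals of Mathematical Logic \textbf{21} (1981), 75--219.

\bibitem{gpv} J.~L.~Goh, A.~Pauly and M.~Valenti, \emph{Finding descending sequences through ill-founded linear orders}, The Journal of Symbolic Logic \textbf{86} (2021), 817--854.

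\bibitem{marcone} A.~Marcone, \emph{On the logical strength of Nash-Williams' theorem on transfinite sequences}, Logic: From Foundations to Applications, Oxford University Press, 1996, pp.~327--351.

\bibitem{marcone-montalban} A.~Marcone and A.~Montalb\'an, \emph{The Veblen functions for computability theorists}, The Journal of Symbolic Logic \textbf{76} (2011), 575--602.

\bibitem{montalban} A.~Montalb\'an, \emph{Open questions in reverse mathematics}, Bulletin of Symbolic Logic \textbf{17} (2011), 431--454.

\bibitem{richter} L.~Richter, \emph{Degrees of structures}, The Journal of Symbolic Logic \textbf{46} (1981), 723--731.

\bibitem{sacks} G.~Sacks, \emph{Higher recursion theory}, Perspectives in Mathematical Logic, Springer, 1990.

\end{thebibliography}

\end{document}
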